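\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\s}{\mathbf{s}}

\begin{document}

\title{\sc Optimal Welfare Guarantees\\ for Hierarchical Interdependent Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Can a truthful auction secure half of the optimal welfare when values are interdependent and submodular over signals? One half is an upper bound, and it is attained with binary signals. For general signals the best guarantee in the literature is one third. We attain one half, for any number of bidders and arbitrary one-dimensional signal spaces, when valuations are \emph{hierarchical}. This class contains all acyclic patterns of dependence, models with ordered sensitivities, and the symmetric model. The auction names at most two finalists and tosses a coin. We also find the optimal guarantee when signals are complements and, in the symmetric model, under matroid constraints. The question remains open for unrestricted submodular valuations, where we prove that two finalists do not suffice once signals take three values.
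\end{abstract}

\section{Introduction}

We study the sale of an item to bidders who hold information about one another's values. A firm's survey of an oil tract may show that the tract is worth most to a competitor. A dealer's opinion of a painting may matter more to a collector than to the dealer. Such bidders have a reason to hide good news, since reporting it can cost them the item.

Let $\s$ be the profile of private signals, $v_i(\s)$ the value of bidder $i$, and $x_i(\s)$ her probability of winning. Truthful reporting can be made an ex post equilibrium if each $x_i$ is non-decreasing in $s_i$. This condition is also necessary when values rise strictly with own signals. A seller who wants a welfare guarantee at every profile therefore solves
\begin{equation}\label{problem}
\max_{x,\,\gamma}\ \gamma
\quad\text{subject to}\quad
\begin{cases}
\sum_i x_i(\s)v_i(\s)\geq\gamma\max_i v_i(\s) & \text{for all }\s,\\
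x_i(\s)\geq 0,\quad \sum_i x_i(\s)\leq 1 & \text{for all }\s,\\
x_i\text{ is non-decreasing in }s_i & \text{for all }i.
\end{cases}
\end{equation}

Under single crossing, each signal affects its owner at least as much as anyone else, and $\gamma=1$. Without any restriction, $\gamma$ can be as low as $1/n$ with $n$ bidders. Eden, Feldman, Fiat, Goldner, and Karlin (2024) showed that \emph{submodularity over signals} (SOS) restores a constant guarantee. They attained $1/4$, proved that more than $1/2$ is impossible, and left the gap open.

Amer and Talgam-Cohen (2021) closed the gap for binary signals, with a rule that uses only the probabilities $0$ and $1/2$, and asked about larger signal spaces. Their construction favors bidders with high signals. This is harmless when signals are binary, because such bidders cannot raise their reports. With more signals, a probability granted at one profile must be honored at higher reports as well.

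Our main result attains $1/2$ on arbitrary signal spaces for hierarchical SOS valuations. Here bidders are divided into tiers. Bidders in a tier are symmetric, and those in higher tiers are, in a sense made precise below, more responsive to the relevant signals. Single crossing may fail by any amount. The upper bound of $1/2$ holds within this class, so the guarantee is optimal.

The auction tests each bidder against the values that higher tiers would have without her signal. It then takes the first two bidders who pass, starting from the \emph{lowest} tier. The efficient bidder always passes. If two others precede her, their values add up to at least hers. Moreover, a bidder who raises her report can only cause those ahead of her to fail the test, which gives truthfulness.

We do not settle the question for all SOS valuations. We do settle whether the theorem of Amer and Talgam-Cohen extends in its original form: with three bidders and three signals, rules with probabilities $0$ and $1/2$ cannot guarantee more than $3/7$.

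\subsection{Related Literature}

The model goes back to Milgrom and Weber (1982). Maskin (1992) identified the role of single crossing, and Roughgarden and Talgam-Cohen (2016) give the monotonicity characterization in \eqref{problem}. Eden, Feldman, Fiat, and Goldner (2018) study approximation when single crossing fails.

For SOS valuations with general signals, Lu, Sun, and Zhou (2022) improved the guarantee from $1/4$ to about $0.3016$, and Feldman (2026) improved it to $1/3$. Feldman also proves that $1/3$ is optimal among lotteries over deterministic truthful mechanisms. We use the weaker requirement in \eqref{problem}, truthfulness in expectation, as do Amer and Talgam-Cohen and Lu et al. Loiseau, Mauras, and Xu (2026) study the complexity of solving \eqref{problem} for given valuations.

Our proof uses three ideas from this literature. Comparing a bidder's value with her rivals' values after zeroing her signal appears in Eden, Goldner, and Zheng (2022), Lu et al.\ (2022), and Eden, Feldman, Goldner, Mauras, and Mohan (2023). Our Lemma \ref{pair} is essentially Lemma 1 of Amer and Talgam-Cohen. Feldman obtains monotonicity by scanning bidders in an order in which a higher report cannot help an earlier bidder qualify. We show that, in a hierarchy, a scan with two places combines these ideas with no loss beyond the unavoidable factor of two.

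\subsection{Organization}

Section 2 defines covering and hierarchies and presents the auction. Section 3 allows complementary signals and then examines valuations without a hierarchy. Section 4 applies the results to acyclic dependence, ordered sensitivities, and symmetric bidders. Section 5 concludes. All proofs are in Appendix A.

\section{Hierarchies and Finalists}

Let $N=\{1,\ldots,n\}$. Bidder $i$ privately observes a signal in a set $S_i\subseteq[0,\infty)$ that contains $0$. The set may be finite or infinite. The valuations $v_i:\prod_k S_k\to[0,\infty)$ are public and non-decreasing in every coordinate. Write $V(\s)=\max_i v_i(\s)$, and let $\s^a=(0,\s_{-a})$ be the profile with bidder $a$'s signal set to zero.

A valuation $v$ is \emph{SOS} if, for all $k$, $s_k\leq s_k'$, and $\s_{-k}\leq\s_{-k}'$,
\[
v(s_k',\s_{-k}')-v(s_k,\s_{-k}')\ \leq\ v(s_k',\s_{-k})-v(s_k,\s_{-k}).
\]
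Utilities are quasilinear. A mechanism is \emph{truthful} if, at every profile and given truthful reports by the others, reporting truthfully maximizes each bidder's expected utility and makes it non-negative. The expectation is over the mechanism's lottery only. A mechanism \emph{guarantees} $\gamma$ if its expected welfare is at least $\gamma V(\s)$ at every $\s$.

\subsection{Covering}

It is tempting to give the efficient bidder probability one half and use the other half to restore monotonicity. This can be infeasible even in simple cases.

\begin{example}\label{running}{\em
Let $S_1=S_2=[0,1]$, $S_3=[0,3]$, and
\[
v_1=5,\qquad v_2=2+4s_1,\qquad v_3=4s_1+4s_2+s_3.
\]
At the profiles $(0,1,0)$, $(1,0,0)$, and $(1,1,0)$ the values are $(5,2,4)$, $(5,6,4)$, and $(5,6,8)$. The efficient bidders are $1$, $2$, and $3$, respectively. A monotone rule that gives the efficient bidder one half would owe one half to all three bidders at $(1,1,0)$.}\hfill$\blacksquare$
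\end{example}

The seller must therefore sometimes rely on other bidders. The next definition identifies suitable ones.

\begin{definition}
Bidder $a$ \textbf{covers} bidder $j\neq a$ at $\s$ if $v_a(\s)\geq v_j(\s^a)$.
\end{definition}

A bidder who covers $j$ may have a much lower value than $j$, but only if her signal accounts for the difference. Submodularity limits how much two signals can account for together.

\begin{lemma}\label{pair}
If $v_j$ is SOS and $a\neq b$, then
\begin{equation}\label{twosignals}
v_j(\s)\ \leq\ v_j(\s^a)+v_j(\s^b).
\end{equation}
Hence, if both $a$ and $b$ cover $j$, then $v_a(\s)+v_b(\s)\geq v_j(\s)$.
\end{lemma}

\subsection{Hierarchical Valuations}

\begin{definition}\label{hierarchy}
Valuations are \textbf{hierarchical} if each bidder $i$ can be assigned an integer $t(i)$, her \textbf{tier}, so that the following hold.
\begin{itemize}
\item[(H1)] If $t(i)=t(j)$, then $S_i=S_j$ and $v_i(\s)=v_j(\s')$ whenever $\s'$ is obtained from $\s$ by exchanging coordinates $i$ and $j$.
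\item[(H2)] If $t(j)>t(i)$, $t(k)\geq t(i)$, and $k\neq i$, then $v_j(\s^i)-v_i(\s)$ is non-decreasing in $s_k$.
\end{itemize}
\end{definition}

Condition (H1) is vacuous when every tier has one member, and (H2) is vacuous when there is one tier. Condition (H2) places no upper bound on a signal's effect on higher tiers. It can be checked separately for each triple of bidders.

\begin{lemma}\label{sufficient}
The function $v_j(\s^i)-v_i(\s)$ is non-decreasing in $s_k$, for $k\neq i$, in each of the following cases:
\begin{itemize}
\item[(a)] $v_i$ does not depend on $s_k$;
\item[(b)] $v_j$ is SOS and $v_j-v_i$ is non-decreasing in $s_k$.
\end{itemize}
\end{lemma}

Within a tier, comparing signals is enough to establish covering.

\begin{lemma}\label{within}
Under (H1), if $i\neq j$, $t(i)=t(j)$, and $s_i\geq s_j$, then $i$ covers $j$ at $\s$.
\end{lemma}

\subsection{The Two-Finalist Auction}

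A \emph{finalist rule} assigns a set $F(\s)\subseteq N$ to every profile. It is \emph{monotone} if $i\in F(s_i,\s_{-i})$ and $s_i'\geq s_i$ imply $i\in F(s_i',\s_{-i})$. For a finalist $i$, define the price
\begin{equation}\label{price}
p_i(\s_{-i})=\inf\{v_i(z,\s_{-i}):z\in S_i,\ i\in F(z,\s_{-i})\}.
\end{equation}
The usual argument for threshold prices applies, without any continuity assumption.

\begin{lemma}\label{implement}
Let $F$ be monotone and fix $q\geq1$. Suppose each finalist is served with probability $1/q$ and pays \eqref{price} when served. Suppose no one else is served and there are no other payments. Then the mechanism is truthful.
\end{lemma}

Given reports $\s$, the \emph{$q$-finalist auction} proceeds as follows.
\begin{enumerate}
\item Form a queue with lower tiers first. Within a tier, put higher reports first and break ties by index.
\item Call a bidder \emph{eligible} if she covers every bidder in every higher tier.
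\item Let $F(\s)$ consist of the first $q$ eligible bidders in the queue, or all of them if there are fewer than $q$.
\item Give each finalist the item with probability $1/q$, at the price \eqref{price}. With any remaining probability, keep the item.
\end{enumerate}

\begin{theorem}\label{main}
For hierarchical SOS valuations, the two-finalist auction is truthful and guarantees $1/2$. No larger constant can be guaranteed on this class by truthful mechanisms, even with two bidders, binary signals, and affine valuations.
\end{theorem}

Given the tiers, finding the finalists takes at most $n^2$ evaluations of the valuations, whatever the size of the signal spaces. The only random step is the final coin toss. A seller with two copies of the item could thus serve the finalists deterministically and truthfully, and obtain at least the first-best welfare from one copy.

\addtocounter{example}{-1}
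\begin{example}[continued]{\em
Take $t(i)=i$. The valuations are hierarchical by Lemma \ref{sufficient}(a). At $(1,1,0)$ all three bidders are eligible, so the finalists are $1$ and $2$. Expected welfare is $11/2$, against an optimum of $8$.

Now let bidder $3$ raise her signal. Without bidder $1$'s signal her value is $4+s_3$, so bidder $1$ becomes ineligible once $s_3>1$. Bidder $3$ is then a finalist, at the price $9$. Bidder $2$ becomes ineligible once $s_3>2$, after which bidder $3$ is the only finalist.}\hfill$\blacksquare$
\end{example}

\section{Relaxing the Assumptions}

The hierarchy and submodularity play separate roles. Truthfulness uses only the hierarchy. Submodularity determines how many finalists are needed.

\subsection{Complementary Signals}

\begin{definition}
For an integer $d\geq1$, the valuation $v_j$ has \textbf{degree at most $d$} if
\begin{equation}\label{degree}
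v_j(\s)\ \leq\ \sum_{a\in A}v_j(\s^a)
\end{equation}
for every $\s$ and every set $A\subseteq N\setminus\{j\}$ with $|A|=d+1$.
\end{definition}

By Lemma \ref{pair}, SOS valuations have degree at most one. So do valuations that are subadditive over sets of signals, because the sets $N\setminus\{a\}$ and $N\setminus\{b\}$ have union $N$. A valuation that depends on at most $d$ rivals' signals has degree at most $d$, since one term on the right of \eqref{degree} then equals the left side. Inequality \eqref{degree} is preserved by sums and maxima. It therefore holds, for example, for polynomials with non-negative coefficients whose monomials each involve at most $d$ signals.

\begin{theorem}\label{complements}
For hierarchical valuations of degree at most $d$, the $(d+1)$-finalist auction is truthful and guarantees $1/(d+1)$. For every $d\geq1$, no larger constant can be guaranteed on this class by truthful mechanisms.
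\end{theorem}

\subsection{Valuations Without a Hierarchy}

With binary signals, two finalists suffice for all SOS valuations (Amer and Talgam-Cohen, 2021). One more signal changes this.

\begin{theorem}\label{limit}
For every $\gamma>3/7$ there is an instance with three bidders, at most three signals per bidder, and additively separable valuations in which no truthful mechanism with winning probabilities in $\{0,1/2\}$ guarantees $\gamma$.
\end{theorem}

Additively separable valuations are SOS. Hence no choice of two finalists extends Theorem \ref{main} to all SOS valuations. The theorem does not rule out a guarantee of $1/2$ with other winning probabilities.

\section{Applications}

We describe three environments covered by Theorem \ref{main}. None of them requires single crossing or a prior.

\subsection{Acyclic Dependence}

Draw an arc from $k$ to $i\neq k$ if $v_i$ depends on $s_k$. This graph is acyclic when information flows one way, for instance from experts to dealers to collectors. It is also acyclic when bidders arrive in sequence and care only about the signals that have arrived so far, like the myopic bidders of Mauras, Mohan, and Reiffenh\"auser (2024). Our seller, unlike theirs, decides after collecting all reports.

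\begin{corollary}\label{acyclic}
For SOS valuations with an acyclic dependency graph, the optimal truthful guarantee is $1/2$. Moreover, for arbitrary SOS valuations and any numbering of the bidders, there is a truthful auction whose expected welfare at every $\s$ is at least
\[
\tfrac12\max_i v_i(s_1,\ldots,s_i,0,\ldots,0).
\]
\end{corollary}

The graph may be dense: every bidder may depend on all her predecessors. The second statement allows feedback. If later signals account for at most a fraction $\varepsilon$ of each value, the guarantee is $(1-\varepsilon)/2$, which exceeds $1/3$ whenever $\varepsilon<1/3$.

\subsection{Ordered Sensitivities}

Suppose the item has attributes $Q_1(\s),\ldots,Q_m(\s)$, such as the size and quality of a deposit, about which every bidder may be informed. Let
\[
v_i(\s)=\sum_{r=1}^m\beta_{ir}Q_r(\s)+h_i(s_1,\ldots,s_i),
\qquad 0\leq\beta_{1r}\leq\cdots\leq\beta_{nr},
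\]
where the $Q_r$ and $h_i$ are non-negative, non-decreasing, and SOS. Bidders with higher indices gain more from each attribute. They need not have higher values, because the $h_i$ are unranked.

Here every bidder may depend on every signal. Nevertheless, $v_j-v_i$ is non-decreasing in $s_k$ whenever $j,k>i$. By Lemma \ref{sufficient}(b), the valuations are hierarchical with $t(i)=i$, and the auction guarantees $1/2$. The same argument covers affine valuations $v_i=b_i+\sum_k a_{ik}s_k$ with non-negative coefficients such that $a_{ik}\leq a_{jk}$ for all $j,k>i$.

\subsection{Symmetric Bidders}

In the symmetric model, bidders share a signal space and $v_i(\s)=u(s_i,\s_{-i})$, where $u$ is symmetric in its last $n-1$ arguments. All bidders belong to one tier, so all are eligible. The auction tosses a coin between the two highest reports.

In this model we can also allow several winners. Suppose the sets of bidders that can be served together are the independent sets of a matroid, as when $k$ identical units are for sale. The matroid need not be symmetric. Optimal welfare is now the largest total value of an independent set.

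Scan the bidders by decreasing report, breaking ties by index. Add a bidder to the finalists if the enlarged set can be partitioned into two independent sets, possibly empty. At the end, fix such a partition and serve one of its two parts, chosen by a fair coin, at the prices \eqref{price}.

\begin{theorem}\label{matroid}
For symmetric SOS valuations and any matroid, this auction is truthful and obtains at least half of the optimal welfare at every profile. The constant is optimal for symmetric valuations, already with one item and two bidders.
\end{theorem}

\section{Conclusion}

For hierarchical SOS valuations, the optimal truthful welfare guarantee is exactly one half, regardless of the number of bidders and signals. With complementarities of degree $d$, it is exactly $1/(d+1)$. Both guarantees come from replacing the efficient bidder, when necessary, by bidders who cover her.

Two questions remain. The first is whether one half can be guaranteed for all SOS valuations. By Theorem \ref{limit}, this would require winning probabilities other than $0$ and $1/2$. The second is whether Theorem \ref{matroid} extends from one tier to arbitrary hierarchies.

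\appendix
\section{Proofs}

The impossibility results use the following standard fact. Fix $\s_{-i}$ and two signals of bidder $i$, with values $v<v'$ and winning probabilities $x,x'$. Adding the two incentive constraints cancels the payments and gives $(v'-v)(x'-x)\geq0$. Thus $x_i$ is non-decreasing in $s_i$ in every truthful mechanism if $v_i$ is strictly increasing in $s_i$.

\medskip
\noindent\textbf{Proof of Lemma \ref{pair}.}
Let $\s^{ab}$ be $\s$ with both coordinates $a$ and $b$ set to zero. By SOS and non-negativity,
\[
v_j(\s)-v_j(\s^a)\leq v_j(\s^b)-v_j(\s^{ab})\leq v_j(\s^b).
\]
This is \eqref{twosignals}. The second statement follows from the definition of covering.\hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Lemma \ref{sufficient}.}
Case (a) holds because $v_j$ is non-decreasing. In case (b), let $\mathbf{z}$ be obtained from $\s$ by raising coordinate $k$. Then
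\[
v_j(\mathbf{z}^i)-v_j(\s^i)\geq v_j(\mathbf{z})-v_j(\s)\geq v_i(\mathbf{z})-v_i(\s).
\]
The first inequality is SOS and the second is the hypothesis on $v_j-v_i$.\hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Lemma \ref{within}.}
Exchange coordinates $i$ and $j$ of $\s^i$ and call the result $\mathbf{z}$. Then $z_i=s_j\leq s_i$, $z_j=0\leq s_j$, and all other coordinates agree with $\s$. By (H1) and monotonicity, $v_j(\s^i)=v_i(\mathbf{z})\leq v_i(\s)$.\hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Lemma \ref{implement}.}
Fix the true profile $\s$. If no report makes $i$ a finalist, her utility is zero whatever she reports. Otherwise, every report that makes her a finalist gives expected utility $(v_i(\s)-p_i(\s_{-i}))/q$, and every other report gives zero.

If $i\in F(\s)$, then $v_i(\s)\geq p_i(\s_{-i})$ by \eqref{price}. If $i\notin F(\s)$, monotonicity of $F$ implies that every report making her a finalist exceeds $s_i$. Then $v_i(\s)\leq p_i(\s_{-i})$. In both cases the truthful report is optimal and gives non-negative utility.\hfill$\blacksquare$

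\medskip
The next lemma contains the argument common to Theorems \ref{main} and \ref{complements}.

\begin{lemma}\label{scan}
For hierarchical valuations and any integer $q\geq1$, the finalist rule of the $q$-finalist auction is monotone. If $w$ has the highest value at $\s$, then either $w\in F(\s)$, or $F(\s)$ consists of $q$ bidders who all cover $w$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{scan}.}
Let $k\in F(\s)$, and obtain $\mathbf{z}$ from $\s$ by raising coordinate $k$. Since $\mathbf{z}^k=\s^k$, every $j$ with $t(j)>t(k)$ satisfies
\[
v_k(\mathbf{z})\geq v_k(\s)\geq v_j(\s^k)=v_j(\mathbf{z}^k).
\]
So $k$ is eligible at $\mathbf{z}$.

Consider a bidder $i$ who is eligible and ahead of $k$ at $\mathbf{z}$. She is also ahead of $k$ at $\s$, because raising $k$'s report can only move $k$ forward. In particular $t(i)\leq t(k)$. For every $j$ with $t(j)>t(i)$, condition (H2) and eligibility at $\mathbf{z}$ give
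\[
v_j(\s^i)-v_i(\s)\leq v_j(\mathbf{z}^i)-v_i(\mathbf{z})\leq0.
\]
Thus $i$ is eligible at $\s$. The eligible bidders ahead of $k$ at $\mathbf{z}$ therefore form a subset of those ahead of her at $\s$. There are at most $q-1$ of the latter, so $k\in F(\mathbf{z})$. This proves monotonicity.

Now let $w$ have the highest value at $\s$. She is eligible, since $v_w(\s)\geq v_j(\s)\geq v_j(\s^w)$ for all $j$. If she is not a finalist, there are exactly $q$ finalists and all are ahead of her. A finalist in a lower tier covers $w$ by eligibility. A finalist in the same tier has a signal of at least $s_w$, and covers $w$ by Lemma \ref{within}.\hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
There are at most two finalists, so the allocation is feasible. Lemmas \ref{implement} and \ref{scan} give truthfulness. Lemmas \ref{pair} and \ref{scan} give $\sum_{a\in F(\s)}v_a(\s)\geq V(\s)$. Expected welfare is half of this sum.

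For the upper bound we use the two-bidder example of Eden et al.\ (2024), perturbed so that own values rise strictly. Let signals be binary, let $H\geq2$, and put
\[
v_1=1+s_1/H,\qquad v_2=Hs_1+s_2/H.
\]
These valuations are SOS and are hierarchical with $t(i)=i$. Suppose a truthful mechanism guarantees $\gamma$. The profile $(0,1)$ gives $\gamma\leq x_1(0,1)+1/H$, and the profile $(1,0)$ gives $\gamma\leq x_2(1,0)+2/H$. Monotonicity and feasibility at $(1,1)$ yield $2\gamma\leq1+3/H$. Let $H\to\infty$.\hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{complements}.}
Feasibility and truthfulness follow as above, with $q=d+1$. Let $w$ have the highest value. If $w\in F(\s)$, the finalists' values sum to at least $V(\s)$. Otherwise, Lemma \ref{scan} and \eqref{degree} give
\[
\sum_{a\in F(\s)}v_a(\s)\geq\sum_{a\in F(\s)}v_w(\s^a)\geq v_w(\s)=V(\s).
\]
Dividing by $d+1$ proves the guarantee.

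For the upper bound we use an acyclic variant of the product example of Eden et al.\ (2018). Take $n=d+1$ bidders with binary signals, $H\geq2$, and
\[
v_i(\s)=H^{i-1}\prod_{k<i}s_k+s_i/H.
\]
Each valuation depends on at most $d$ rivals' signals, so its degree is at most $d$. By Lemma \ref{sufficient}(a), the valuations are hierarchical with $t(i)=i$.

Let $\mathbf{1}$ be the all-ones profile. At $\mathbf{1}^i$, bidder $i$ has value $H^{i-1}$. A bidder $j<i$ has value $H^{j-1}+1/H$, and a bidder $j>i$ has value $1/H$. All rivals' values are thus at most $2H^{i-2}$. A truthful mechanism that guarantees $\gamma$ must satisfy
\[
\gamma\leq x_i(\mathbf{1}^i)+2/H\leq x_i(\mathbf{1})+2/H.
\]
Averaging over $i$ gives $\gamma\leq1/(d+1)+2/H$. Let $H\to\infty$.\hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{limit}.}
Let $S_1=S_2=\{0,1,2\}$ and $S_3=\{0,1\}$. Write $I[\cdot]$ for an indicator and put
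\begin{align*}
v_1(\s)&=5I[s_2=2]+7s_3+\varepsilon s_1,\\
v_2(\s)&=5I[s_1=2]+7s_3+\varepsilon s_2,\\
v_3(\s)&=3I[s_1\geq1]+3I[s_2\geq1]+\varepsilon s_3.
\end{align*}
The instance is symmetric in bidders $1$ and $2$. The table lists three profiles at $\varepsilon=0$. Its last column is the largest fraction of optimal welfare attainable with probabilities in $\{0,1/2\}$ when the indicated bidders are excluded.
\[
\begin{array}{c|c|c|c}
\text{profile}&\text{values}&\text{excluded}&\text{fraction}\\\hline
(2,0,1)&(7,12,3)&2&5/12\\
(2,1,0)&(0,5,6)&3&5/12\\
(1,1,1)&(7,7,6)&1\text{ and }2&3/7
\end{array}
\]
The fractions are continuous in $\varepsilon$. Choose $\varepsilon>0$ so small that all three remain below $\gamma$.

Suppose a truthful mechanism with probabilities in $\{0,1/2\}$ guarantees $\gamma$. The first two rows force $x_2(2,0,1)=x_3(2,1,0)=1/2$. By monotonicity, $x_2(2,1,1)=x_3(2,1,1)=1/2$. Feasibility gives $x_1(2,1,1)=0$, and monotonicity then gives $x_1(1,1,1)=0$. The same argument with bidders $1$ and $2$ exchanged gives $x_2(1,1,1)=0$. By the third row, the guarantee fails at $(1,1,1)$.\hfill$\blacksquare$

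\medskip
\noindent\textbf{Proof of Corollary \ref{acyclic}.}
If the graph is acyclic, number the bidders so that every arc leads to a higher index, and set $t(i)=i$. Lemma \ref{sufficient}(a) shows that Theorem \ref{main} applies. The upper-bound example in its proof is acyclic.

For the second statement, put $u_i(\s)=v_i(s_1,\ldots,s_i,0,\ldots,0)$. These functions are non-decreasing, SOS, and hierarchical with $t(i)=i$. Choose the finalists using $u$, and compute the prices \eqref{price} using $v$. The finalist rule is monotone by Lemma \ref{scan}, so the mechanism is truthful for $v$ by Lemma \ref{implement}. Since $v_i\geq u_i$, Lemmas \ref{pair} and \ref{scan} give
\[
\sum_{a\in F(\s)}v_a(\s)\geq\sum_{a\in F(\s)}u_a(\s)\geq\max_i u_i(\s).
\]
Expected welfare is half of the left side.\hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{matroid}.}
Let $r$ be the rank function of the matroid. We use the matroid union theorem (see Schrijver, 2003, Chapter 42): the sets that can be partitioned into two independent sets are the independent sets of a matroid, whose rank function is
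\begin{equation}\label{union}
r_2(P)=\min_{X\subseteq P}\bigl(|P\setminus X|+2r(X)\bigr).
\end{equation}
The auction runs the greedy algorithm in this union matroid. A bidder is therefore a finalist exactly when she is not spanned, in the union matroid, by the bidders ahead of her. Raising her report can only shrink the set ahead of her. Hence the finalist rule is monotone. Each finalist is served with probability $1/2$, so Lemma \ref{implement} gives truthfulness.

Fix $\s$. Let $F$ be the set of finalists and $O$ an independent set of maximum value. List the members of $O\setminus F$ in queue order as $w_1,\ldots,w_m$. We claim that, for each $\ell\leq m$, at least $2\ell$ members of $F\setminus O$ are ahead of $w_\ell$.

Let $P$ be the initial segment of the queue ending with $w_\ell$. The greedy algorithm gives $|F\cap P|=r_2(P)$. Choose $X$ attaining the minimum in \eqref{union}. We have
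\[
|F\cap(P\setminus X)|\leq|P\setminus X|
\qquad\text{and}\qquad
|F\cap X|\leq2r(X).
\]
The left sides and the right sides both sum to $r_2(P)$, so both inequalities are equalities. The first implies $P\setminus X\subseteq F$, and hence $w_1,\ldots,w_\ell\in X$. Put $e=|O\cap F\cap X|$. Independence of $O$ gives $r(X)\geq\ell+e$. Therefore
\[
|(F\setminus O)\cap X|=2r(X)-e\geq2\ell,
\]
which proves the claim.

Proceeding through $\ell=1,\ldots,m$, we can now assign to $w_\ell$ two members of $F\setminus O$ who are ahead of her and have not been assigned before. Both cover $w_\ell$ by Lemma \ref{within}, so their values sum to at least $v_{w_\ell}(\s)$ by Lemma \ref{pair}. Summing over $\ell$ and adding the values of $O\cap F$ gives
\[
\sum_{a\in F}v_a(\s)\geq\sum_{w\in O}v_w(\s).
\]
Expected welfare is half of the left side.

For the upper bound, take one item, binary signals, $v_1=s_2+\varepsilon s_1$, and $v_2=s_1+\varepsilon s_2$, with $0<\varepsilon<1$. A guarantee of $\gamma$ requires $x_1(0,1)\geq\gamma-\varepsilon$ and $x_2(1,0)\geq\gamma-\varepsilon$. Monotonicity and feasibility at $(1,1)$ give $\gamma\leq1/2+\varepsilon$. Let $\varepsilon\to0$.\hfill$\blacksquare$

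\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}}

\item Amer, A. and I. Talgam-Cohen (2021). Auctions with interdependence and SOS: Improved approximation. \emph{Proceedings of SAGT}, 34--48.

\item Eden, A., M. Feldman, A. Fiat, and K. Goldner (2018). Interdependent values without single-crossing. \emph{Proceedings of EC}.

\item Eden, A., M. Feldman, A. Fiat, K. Goldner, and A. R. Karlin (2024). Combinatorial auctions with interdependent valuations: SOS to the rescue. \emph{Mathematics of Operations Research} 49, 653--674. Conference version in EC 2019.

\item Eden, A., M. Feldman, K. Goldner, S. Mauras, and D. Mohan (2023). Constant approximation for private interdependent valuations. \emph{Proceedings of FOCS}.

\item Eden, A., K. Goldner, and S. Zheng (2022). Private interdependent valuations. \emph{Proceedings of SODA}.

\item Feldman, M. (2026). (Almost) tight welfare guarantees for auctions with interdependent values. arXiv:2612.01633. Also titled \emph{When your signal matters to a rival: Truthful auctions with interdependent values}.

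\item Loiseau, P., S. Mauras, and M. Xu (2026). Complexity of auctions with interdependence. arXiv:2603.18668.

\item Lu, P., E. Sun, and C. Zhou (2022). Better approximation for interdependent SOS valuations. arXiv:2210.06507.

\item Maskin, E. (1992). Auctions and privatization. In H. Siebert (ed.), \emph{Privatization}.

\item Mauras, S., D. Mohan, and R. Reiffenh\"auser (2024). Optimal stopping with interdependent values. \emph{Proceedings of EC}.

\item Milgrom, P. R. and R. J. Weber (1982). A theory of auctions and competitive bidding. \emph{Econometrica} 50, 1089--1122.

\item Roughgarden, T. and I. Talgam-Cohen (2016). Optimal and robust mechanism design with interdependent values. \emph{ACM Transactions on Economics and Computation} 4(3).

\item Schrijver, A. (2003). \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer.

\end{list}

\end{document}
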